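\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand\Psix{\textrm{P}_{\textrm{VI}}}
\newcommand\Peight{\textrm{P}_{\textrm{III}}^{D_8}}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}
\newcommand\cZ{\mathcal Z}
\newcommand\lb[1]{\langle #1\rangle}
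\newcommand\pt{\mathsf o}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\allowdisplaybreaks

\begin{document}

\title[Del Pezzo surfaces and monodromy in Sakai's diagram]{Segre surfaces, del Pezzo surfaces and monodromy in Sakai's diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the monodromy manifolds of the $q$-Painlev\'e equations. For each surface type $A_k^{(1)}$ and all non-resonant parameters, the monodromy manifold of an associated linear problem is a del Pezzo surface of degree $k+1$ with the elliptic curve $\C^*/q^{\Z}$ removed, as conjectured by Roffelsen and Stokes. Leaving aside the elliptic equation, it follows that Segre surfaces occur in Sakai's diagram only for $q\Psix$ and the differential equations. We also show that the exclusion of $\Peight$ from the theorem of Joshi, Mazzocco and Roffelsen is necessary.
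\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this paper, we study the monodromy manifolds of the linear systems
\begin{equation}\label{eq:system}
Y(qx)=A(x)Y(x),\qquad A(x)=A_0+A_1x+\dots+A_\ell x^\ell,\qquad 0<|q|<1,
\end{equation}
that are associated with the $q$-Painlev\'e equations. Our starting point is the work of Joshi, Mazzocco and Roffelsen \cite{JMR} on the surfaces in $\C^6$ given by
\begin{equation}\label{eq:Zsegre}
z_3z_4=\lambda_1z_1z_2,\qquad z_5z_6=\lambda_2z_1z_2,\qquad
\sum_{i=1}^6\epsilon_iz_i=0,\qquad \sum_{i=1}^6\rho_iz_i=1,
\end{equation}
with $\lambda_1\lambda_2\neq0$, which they call $\cZ$--Segre surfaces. The monodromy manifold of $q\Psix$ has this form \cite{JR6}. By \cite[Theorems 1.1 and 1.2]{JMR}, so does that of every differential Painlev\'e equation other than $\Peight$.

This leaves two questions. One is whether the exception is necessary. The other, posed at the end of \cite{JMR}, is whether the other equations in Sakai's diagram \cite{Sakai} also have Segre surfaces as monodromy manifolds. We answer the first, and we answer the second for all equations but the elliptic one. The main step is to compute the monodromy manifold for every $q$-difference type.

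The systems we use are listed in Table \ref{tb:systems}. In each of them, $A(x)$ is an $N\times N$ matrix with prescribed determinant
\[
\det A(x)=c\,x^\mu(x-a_1)\cdots(x-a_{\nu-\mu}).
\]
The parameters $c,a_j,\theta,\theta_j,\kappa,\kappa_j$ are nonzero, and are such that $\det A_0$ and $\det A_\ell$ agree with this formula. They are \emph{non-resonant} if no ratio $\theta_i/\theta_j$, $\kappa_i/\kappa_j$ or $a_i/a_j$ with $i\neq j$ lies in $q^\Z$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|c||c|}
\hline
surface type & $(N,\ell)$ & $A_0$ & $A_\ell$ & $(\mu,\nu)$ & reference & degree $d$\\
\hline
$A_0^{(1)*}$ & $(3,3)$ & $\theta I$ & $\kappa I$ & $(0,9)$ & \cite{Nobukawa} & 1\\
$A_1^{(1)}$ & $(2,4)$ & $\theta I$ & $\kappa I$ & $(0,8)$ & \cite{Yamada,Nagao} & 2\\
$A_2^{(1)}$ & $(2,3)$ & $\theta_1,\theta_2$ & $\kappa I$ & $(0,6)$ & \cite{SakaiA2} & 3\\
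$A_2^{(1)}$ & $(3,1)$ & $\theta_1,\theta_2,\theta_3$ & $\kappa_1,\kappa_2,\kappa_3$ & $(0,3)$ & \cite{Park} & 3\\
$A_3^{(1)}$ $(q\Psix)$ & $(2,2)$ & $\theta_1,\theta_2$ & $\kappa_1,\kappa_2$ & $(0,4)$ & \cite{JS} & 4\\
$A_4^{(1)}$ & $(2,2)$ & $\theta_1,\theta_2$ & $\kappa,0$ & $(0,3)$ & \cite{Murata} & 5\\
$A_5^{(1)}$ & $(2,2)$ & $\theta,0$ & $\kappa,0$ & $(1,3)$ & \cite{Murata} & 6\\
$A_6^{(1)}$ & $(2,2)$ & $\theta,0$ & $\kappa,0$ & $(2,3)$ & \cite{Murata} & 7\\
$A_7^{(1)}$ & $(2,2)$ & $\theta,0$ & $\kappa,0$ & $(3,3)$ & \cite{Murata} & 8\\
$A_7^{(1)\prime}$ & $(2,2)$ & $\theta,0$ & $\kappa,0$ & $(2,2)$ & \cite{Murata} & 8\\
$A_8^{(1)}$ & $(2,2)$ & $0,0$ & $\kappa,0$ & $(1,1)$ & & 9\\
\hline
\end{tabular}
\medskip
\caption{Linear problems of $q$-Painlev\'e type. For non-scalar $A_0$ and $A_\ell$, the eigenvalues are listed.}\label{tb:systems}
\end{table}

Some of the references use a scalar form of the system, or an end coefficient with eigenvalues $\kappa,q\kappa$ and no logarithmic solutions in place of $\kappa I$. This does not affect the monodromy data. The last row carries no Painlev\'e dynamics and is included to complete the list.

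The monodromy manifold $\cM$ of a row is the affine quotient of the space of its connection matrices and Stokes data; see Definition \ref{def:M}. Our main result is as follows.

\begin{theorem}\label{thm:main}
For every row of Table \ref{tb:systems} and all non-resonant parameters, there is an isomorphism of affine varieties
\[
\cM\cong\overline S\setminus E.
\]
Here $\overline S$ is a del Pezzo surface of degree $d$ with at worst rational double points, and $E\cong\C^*/q^\Z$ is a smooth anticanonical curve. For $A_7^{(1)}$ the surface $\overline S$ is $\mathbb F_1$, and for $A_7^{(1)\prime}$ it is a quadric.

Conversely, every smooth del Pezzo surface, with any smooth anticanonical curve, arises in this way from each row of its degree and, when $d=8$, of its family.
\end{theorem}

For these linear problems, Theorem \ref{thm:main} proves the conjecture of Roffelsen and Stokes \cite[Conclusion]{RS} that type $A_k^{(1)}$, $0\leq k\leq8$, corresponds to affine del Pezzo surfaces of degree $k+1$ with an elliptic curve at infinity. The fourth row describes the monodromy manifold of Park's system, which is part of a problem raised in \cite{MNR}. The theorem includes the special parameters for which $\cM$ is singular. It lets us settle where Segre surfaces occur.

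\begin{theorem}\label{thm:segre}
Among the non-elliptic equations in Sakai's diagram, the monodromy manifold is isomorphic to an affine Segre surface precisely for $q\Psix$ and for the surface types of the differential Painlev\'e equations. Here the parameters are non-resonant in the $q$-difference cases and generic in the others.
\end{theorem}

The cubic surface of $\Peight$ does have Segre models \cite[\S5.2]{JMR}. However, none of them is a $\cZ$--Segre surface.

\begin{theorem}\label{thm:D8}
The monodromy manifold of $\Peight$ is not isomorphic to the variety \eqref{eq:Zsegre} for any choice of $\epsilon_i,\rho_i\in\C$ and $\lambda_1,\lambda_2\in\C^*$.
\end{theorem}

The space of monodromy data of $q\Psix$ was studied by Ohyama, Ramis and Sauloy \cite{ORS}, and identified with a Segre surface by Joshi and Roffelsen \cite{JR6}; see also \cite{RaSa,JMR}. A monodromy surface for a $q$-difference fourth Painlev\'e equation was computed in \cite{JR4}. These works rely on calculations with theta functions that are particular to one equation. For the additive types $A_2^{(1)*}$, $A_1^{(1)*}$ and $A_0^{(1)**}$, the linear problems are due to Boalch \cite{Boalch}, and the surfaces were found by Etingof, Oblomkov and Rains \cite{EOR}; see also \cite{MNR}. We use their result in Theorem \ref{thm:segre}.

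Our proof of Theorem \ref{thm:main} treats all rows at once. The local exponents of \eqref{eq:system} define a sequence of sheaves on $E$. We show that, up to a Fourier--Mukai transform, this sequence is the restriction of a full exceptional collection on a surface $S$ containing $E$. A monodromy datum then lifts to a complex on $S$ whose restriction to $E$ vanishes, and this complex turns out to be supported over a single point of $\overline S\setminus E$.

Several ideas here come from earlier work. Resolving points by an exceptional collection goes back to Beilinson \cite{Beilinson}. The comparison of such collections with sequences of objects on $E$ is familiar from mirror symmetry \cite{AKO}, and their combinatorial relation to $q$-Painlev\'e seeds is studied in \cite{Bousseau}. Rains \cite{Rains} describes difference equations themselves by sheaves disjoint from an anticanonical curve on a noncommutative surface, and studies their moduli through derived equivalences. We use a similar idea on the monodromy side.

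\subsection{Terminology}
Varieties are reduced and defined over $\C$. An \emph{affine Segre surface} is the complement of a hyperplane section in a quartic del Pezzo surface in $\PP^4$ with at worst rational double points.

We write $D^b$ for the bounded derived category of coherent sheaves, and $\Hom^k(F,G)=\Hom(F,G[k])$. Pull-backs and fibres of complexes are derived. An exceptional collection $(\cE_1,\dots,\cE_n)$ satisfies $\Hom^\bullet(\cE_j,\cE_i)=0$ for $j>i$. See \cite{Huybrechts} for background.

Throughout, $E=\C^*/q^\Z$. The numerical class of an object of $D^b(E)$ is its pair (rank, degree), and the Euler form is $\chi_E((r,e),(r',e'))=re'-er'$.

\section{The monodromy manifolds of the $q$-Painlev\'e equations}\label{sec:data}
In Section \ref{subsec:data}, we recall the monodromy data of \eqref{eq:system}. The monodromy manifold is defined in Section \ref{subsec:types}. In Section \ref{subsec:words}, we isolate the numerical property shared by all rows of Table \ref{tb:systems}.

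\subsection{Monodromy data}\label{subsec:data}
The local holomorphic solutions of \eqref{eq:system} on small punctured neighbourhoods of $0$ and $\infty$ descend to vector bundles $V_0$ and $V_\infty$ on $E$. For instance, the equation $y(qx)=bx^ky(x)$ gives a line bundle of degree $-k$, which determines $b$ modulo $q^\Z$. Every line bundle arises in this way.

Since $A$ is polynomial, the system continues each solution holomorphically from $\infty$ towards $0$. This gives an injective map
\[
C:V_\infty\to V_0,
\]
which is Birkhoff's connection matrix \cite{Birkhoff}. The zeros of $\det C$ are simple and lie at the images of the $a_j$ in $E$.

Each of $V_0,V_\infty$ has a slope filtration, whose graded pieces are semistable, with slopes increasing from subbundle to quotient. The local classification \cite{vdPR,RSZ} states that this construction is an equivalence between germs of meromorphic systems at $0$, or at $\infty$, and bundles with such a filtration. The extension classes are the $q$-Stokes data. See \cite[\S1.5]{Mochizuki}, where the global form of the correspondence, due to Kontsevich and Soibelman, is also described. For our systems, the graded pieces are fixed by the parameters, as follows.
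\begin{itemize}
\item If $A_0$ is invertible, then $V_0$ is the sum of the line bundles of degree $0$ given by its eigenvalues. The same holds for $A_\ell$ and $V_\infty$, in degree $-\ell$.
\item If $A_0$ has eigenvalues $\theta,0$, then $V_0$ has a line subbundle of degree $-\mu$ with quotient of degree $0$.
\item If $A_2$ has eigenvalues $\kappa,0$, then $V_\infty$ has a line subbundle of degree $-2$ with quotient of degree $2-\nu$.
\item In the last row, $V_0$ is stable of rank $2$ and degree $-1$.
\end{itemize}

A rational gauge transformation induces an isomorphism of the triples $(V_\infty,V_0,C)$. In particular, the triple is conserved by the Painlev\'e dynamics. Conversely, an isomorphism of triples gives meromorphic gauge transformations at $0$ and $\infty$. Compatibility with $C$ says that they continue to the same function on $\PP^1$, which is then rational.

\subsection{Types}\label{subsec:types}
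A \emph{type} consists of sheaves $U_1,\dots,U_n$ on $E$, positive integers $m_1,\dots,m_n$, and a division of $\{1,\dots,n\}$ into consecutive intervals $I_\infty<I_0<I_*$. We require that the $U_i$ with $i\in I_\infty$ are pairwise non-isomorphic stable bundles of non-increasing slope, and likewise for $I_0$. For $i\in I_*$, we require $U_i=\cO_{p_i}$, with distinct points $p_i$. Thus $\Hom(U_i,U_j)=0$ whenever $i<j$ lie in the same interval.

A \emph{filtered bundle} over $I_\infty$ or $I_0$ is a bundle with a decreasing filtration indexed by that interval, whose $i$-th graded piece is a direct sum of copies of $U_i$. A \emph{monodromy datum} is a triple $(V_\infty,V_0,C)$, where $V_\infty,V_0$ are filtered bundles over $I_\infty,I_0$, and $C:V_\infty\to V_0$ is an injective map whose cokernel is a direct sum of copies of the $U_i$, $i\in I_*$. Morphisms are pairs of filtered maps commuting with $C$. The numbers of copies of the $U_i$ form the \emph{dimension vector}.

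Each row of Table \ref{tb:systems}, with non-resonant parameters, defines a type, and its systems have data of dimension vector $m=(m_i)$. Here $m_i=N$ for the line bundle given by a scalar end coefficient, and $m_i=1$ otherwise. Graded pieces of equal slope may be put in any order, as there are no maps or extensions between them.

A \emph{framing} of a datum of dimension vector $m$ is an identification of the graded pieces with the $U_i^{\oplus m_i}$. Framed data are the points of an affine variety $\cR$ carrying a universal family, which is built as follows. As $\Hom(U_i,U_j)=0$ for $i<j$ in one interval, framed filtered bundles are parametrised by an iterated vector bundle of $\Ext^1$ groups. The maps $V_\infty\to V_0$ form an affine scheme over this space. Within it, $\cR$ is given by two conditions: $\det C$ is a nonzero multiple of a fixed section with divisor $\sum_{i\in I_*}m_ip_i$, and $C$ has corank at least $m_i$ at $p_i$. We give $\cR$ its reduced structure.

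The group $\Gamma=\prod_{i\notin I_*}GL_{m_i}(\C)$ acts by changing the framing. Its orbits are the isomorphism classes of data.

\begin{definition}\label{def:M}
The \emph{monodromy manifold} of a type is $\cM=\operatorname{Spec}\C[\cR]^\Gamma$.
\end{definition}

For $q\Psix$, this is the quotient of the space of connection matrices by left and right multiplication by diagonal matrices, as in \cite{ORS,JR6}.

\subsection{Words and mutations}\label{subsec:words}
Define objects of $D^b(E)$ by
\[
G_i=U_i[1]\quad(i\in I_\infty),\qquad G_i=U_i\quad(i\in I_0),\qquad G_i=U_i[-1]\quad(i\in I_*).
\]
From the definition of a type,
\begin{equation}\label{eq:positive}
\Hom^k(G_i,G_j)=0\qquad(i<j,\ k\leq0).
\end{equation}
Let $\Lambda=\Z^n$, with basis $e_i$, and define $\psi:\Lambda\to K_0(E)$ by $\psi(e_i)=[G_i]$. Give $\Lambda$ the bilinear form $\chi$ for which $\chi(e_i,e_j)$ equals $\chi_E(G_i,G_j)$, $1$ or $0$, according as $i<j$, $i=j$ or $i>j$. Then
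\begin{equation}\label{eq:skew}
\chi(\alpha,\beta)-\chi(\beta,\alpha)=\chi_E(\psi\alpha,\psi\beta).
\end{equation}
Put $\delta=\sum m_ie_i$.

The \emph{word} of a type is the sequence of numerical classes of the $U_i$, each taken up to sign. We abbreviate $\lb a=(1,a)$ and $\pt=(0,1)$. Two words are \emph{equivalent}, written $\sim$, if they are related by the action of $SL_2(\Z)$ and by \emph{mutations} of adjacent letters,
\[
v\;w\ \longleftrightarrow\ w\;\big(v-\chi_E(v,w)\,w\big).
\]
Cyclic rotation is an equivalence. Indeed, moving the last letter to the front by mutations applies to all other letters a single element of $SL_2(\Z)$ that fixes this letter. The \emph{standard words} are
\begin{equation}\label{eq:standard}
\pt^r\lb a\lb{a+3}\lb{a+6}\qquad\text{and}\qquad\pt^r\lb a\lb{a+2}\lb b\lb{b+2}.
\end{equation}

\begin{definition}
A type is \emph{admissible} if $\psi(\delta)=0$, the vector $\delta$ is primitive, $\chi(\delta,\delta)=0$, and its word is equivalent to a standard word of length $n\leq11$.
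\end{definition}

The condition $\psi(\delta)=0$ is the Fuchs relation $\det V_0\cong\det V_\infty\otimes\cO(\sum m_ip_i)$, together with equality of the ranks.

\begin{lemma}\label{lem:admissible}
Every row of Table \ref{tb:systems}, with non-resonant parameters, defines an admissible type with $n=12-d$.
\end{lemma}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||l|c|l|}
\hline
row & word & $j$ & after rotation and $g_j$\\
\hline
$A_0^{(1)*}$ & $\lb{-3}\lb0\pt^9$ & $-3$ & $\lb0^9(6,1)(3,1)$\\
$A_1^{(1)}$ & $\lb{-4}\lb0\pt^8$ & $-2$ & $\lb0^8(6,1)(2,1)$\\
$A_2^{(1)}$, $N=2$ & $\lb{-3}\lb0^2\pt^6$ & $-1$ & $\lb0^6(4,1)\lb1^2$\\
$A_2^{(1)}$, $N=3$ & $\lb{-1}^3\lb0^3\pt^3$ & $-1$ & $\lb0^3(2,1)^3\lb1^3$\\
$A_3^{(1)}$ & $\lb{-2}^2\lb0^2\pt^4$ & $1$ & $\lb{-1}^2\lb0^4\lb1^2$\\
$A_4^{(1)}$ & $\lb{-1}\lb{-2}\lb0^2\pt^3$ & $1$ & $\lb{-1}^2\lb0^3\pt\lb1$\\
$A_5^{(1)}$ & $\lb{-1}\lb{-2}\lb0\lb{-1}\pt^2$ & $1$ & $\lb{-1}\pt\lb0^2\pt\lb1$\\
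$A_6^{(1)}$ & $\lb{-1}\lb{-2}\lb0\lb{-2}\pt$ & $1$ & $\lb{-1}\lb1\lb0\pt\lb1$\\
$A_7^{(1)}$ & $\lb{-1}\lb{-2}\lb0\lb{-3}$ & $1$ & $\lb{-1}(2,1)\pt\lb1$\\
$A_7^{(1)\prime}$ & $\lb0\lb{-2}\lb0\lb{-2}$ & $1$ & $\lb{-1}\lb1\lb{-1}\lb1$\\
$A_8^{(1)}$ & $\lb1\lb{-2}(2,-1)$ & none & $\lb{-2}(2,-1)\lb1$\\
\hline
\end{tabular}
\medskip
\caption{The words of the linear problems.}\label{tb:words}
\end{table}

\begin{proof}
The Fuchs relation is given by the connection map of the scalar equation $y(qx)=\det A(x)\,y(x)$. Some $m_i$ equals $1$, so $\delta$ is primitive. Let $s$ be the sum of the numbers $m_im_j\dim\Ext^1(U_i,U_j)$ over pairs $i<j$ both in $I_\infty$ or both in $I_0$. Expanding $\chi(\delta,\delta)$ gives
\[
\chi(\delta,\delta)=\sum m_i^2-N(\nu-\mu)-s.
\]
In the first four rows $s=0$, and both remaining terms equal $27,16,12,9$ respectively. In the next six, $\sum m_i^2=4+\nu-\mu$ and $s=4-\nu+\mu$. In the last, $\sum m_i^2=s=3$. So $\chi(\delta,\delta)=0$ in all cases.

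The words are listed in Table \ref{tb:words}. In the first four rows, rotate the letters of $I_*$ to the front. In the next six, rotate the letters of $I_\infty$ to the back. Then apply $g_j(r,e)=(e+jr,-r)$, with $j$ as in the table. In the last row we only rotate. This gives the last column. We now use the mutations
\begin{gather*}
\lb a\pt\sim\pt\lb{a-1}\sim\lb{a-1}\lb a,\qquad
\lb a\lb{a+2}\sim\lb{a+2}\lb{a+4},\\
\lb0(r,1)\sim(r-1,1)\lb0,\qquad (2,1)\pt\sim\pt(2,-1),\qquad (2,-1)\lb1\sim\lb1\lb4.
\end{gather*}
The first of these gives $\lb{a-1}^k\lb a\sim\lb a\pt^k$ and $\lb{a-1}\lb a^k\sim\pt^k\lb{a-1}$. Row by row, the words in the last column are equivalent to
\begin{align*}
&\lb0^4\lb1\lb0^3\lb1\lb0^2\sim\lb1\pt^4\lb1\pt^3\lb0^2\sim\pt^7\lb{-6}\lb{-2}\lb0^2\sim\pt^7\lb{-6}\lb{-4}\lb{-2}\lb0,\\
&\lb0^3\lb1\lb0^4\lb1\lb0\sim\lb1\pt^3\lb1\pt^4\lb0\sim\pt^7\lb{-6}\lb{-3}\lb0,\\
&\lb0^3\lb1\lb0^3\lb1^2\sim\lb1\pt^3\lb1\pt^3\lb1\sim\pt^6\lb{-5}\lb{-2}\lb1,\\
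&\lb0^2\lb1^3\lb0\lb1^3\sim\lb0\pt^3\lb0\pt^3\lb0\sim\pt^6\lb{-6}\lb{-3}\lb0,\\
&\lb{-1}\pt^4\lb{-1}\lb1^2\sim\pt^4\lb{-5}\lb{-1}\lb1^2\sim\pt^4\lb{-5}\lb{-3}\lb{-1}\lb1,\\
&\lb{-1}\pt^3\lb{-1}\pt\lb1\sim\pt^4\lb{-5}\lb{-2}\lb1,\\
&\pt^2\lb{-3}\lb{-1}\lb{-1}\lb1,\\
&\pt\lb{-2}\lb0\lb{-1}\lb1,\\
&\pt\lb{-2}(2,-1)\lb1\sim\pt\lb{-2}\lb1\lb4,\\
&\lb{-1}\lb1\lb{-1}\lb1,\\
&\lb{-2}\lb1\lb4.
\end{align*}
Each line ends in a standard word, and the lemma follows.
\end{proof}

\section{Monodromy data as complexes on a surface}\label{sec:lift}
In this section, we fix an admissible type. The surface $S$ is constructed in Section \ref{subsec:surface}. In Section \ref{subsec:lifting}, monodromy data are lifted to complexes on $S$, and in Section \ref{subsec:simple} we study the supports of these complexes.

\subsection{Constructing the surface}\label{subsec:surface}
We start with a standard observation.

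\begin{lemma}\label{lem:restrict}
Let $\iota:E\to S$ embed $E$ as an anticanonical curve in a smooth projective surface, and let $F,F'\in D^b(S)$.
\begin{enumerate}
\item If $\Hom^\bullet(F',F)=0$, then $\iota^*:\Hom^\bullet(F,F')\to\Hom^\bullet(\iota^*F,\iota^*F')$ is bijective.
\item If $F$ is exceptional, then $\iota^*F$ is a shift of a stable bundle or of some $\cO_p$. It is determined up to shift by $\pm[\iota^*F]\in K_0(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $\Hom^\bullet(F,-)$ to the triangle $F'\otimes\omega_S\to F'\to\iota_*\iota^*F'$. By Serre duality, $\Hom^k(F,F'\otimes\omega_S)$ is dual to $\Hom^{2-k}(F',F)$, which gives (1). For $F'=F$ exceptional, the same sequence gives $\Hom(\iota^*F,\iota^*F)=\C$. So $\iota^*F$ is a shift of a simple sheaf. By Atiyah's classification \cite{Atiyah}, a simple sheaf on $E$ is a stable bundle or some $\cO_p$, and is determined by its rank and determinant.
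\end{proof}

\begin{proposition}\label{prop:surface}
There are a smooth projective rational surface $S$ with $K_S^2=12-n$, an anticanonical embedding $\iota:E\to S$, an autoequivalence $\Phi$ of $D^b(E)$, and a full exceptional collection $(\cE_1,\dots,\cE_n)$ on $S$, with the following properties. The functor $\res=\Phi^{-1}\circ\iota^*$ satisfies $\res\cE_i\cong G_i$, and $\sum m_i[\cE_i]$ is the class of a point up to sign.
\end{proposition}

\begin{proof}
Perform on the basis $(e_i)$ of $\Lambda$ the mutations that bring the word into standard form, using the same formula with $\chi$ in place of $\chi_E$. Mutations keep the Gram matrix upper unitriangular. After changing signs, we obtain a basis $(e_i')$ and $g\in SL_2(\Z)$ such that $g$ takes the numerical classes of the $\psi(e_i')$ to a word \eqref{eq:standard} with $a=0$.

Every $g$ is induced by an autoequivalence $\Phi$ of $D^b(E)$ \cite{Mukai}. The classes $\Phi\psi(e_i')$ are then those of points $p_1',\dots,p_r'$, followed by three or four line bundles $L_1,L_2,\dots$. Composing $\Phi$ with a twist, we may assume $L_1=\cO_E$.

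For the first standard word, embed $E$ in $S_0=\PP^2$ by $L_2$, and take the full exceptional collection $(\cO,\cO(1),\cO(2))$.

For the second, let $\varphi:E\to\PP^1$ be the double cover given by $L_2$, and let $S_0=\PP(\varphi_*L_3)$, with fibre class $f$. Then $E$ embeds in $S_0$ with $\cO(1)|_E=L_3$. The class $K_{S_0}+E$ has degree zero on fibres and on $E$, so $E$ is anticanonical. We take the collection $(\cO,\cO(f),\cO(1),\cO(1)\otimes\cO(f))$, which is full and exceptional \cite{Orlov}.

In both cases, let $S$ be obtained from $S_0$ by blowing up $p_r',\dots,p_1'$ in turn, each on the current strict transform of $E$. This curve stays anticanonical, and $K_S^2=12-n$. At each step, pull back the collection and put in front the sheaf $\cO(-1)$ of the exceptional curve. By \cite{Orlov}, we obtain a full exceptional collection $(\cE_i')$ on $S$. By construction, $[\iota^*\cE_i']=\Phi\psi(e_i')$ for $i<n$, and for $i=n$ the two sides agree numerically.

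By \eqref{eq:skew} and Lemma \ref{lem:restrict}(1), the map $e_i'\mapsto[\cE_i']$ is an isometry $\Lambda\cong K_0(S)$. As $\psi(\delta)=0$, the class $\delta$ has rank zero and $c_1(\delta)\cdot K_S=0$. Moreover, $c_1(\delta)^2=-\chi(\delta,\delta)=0$. Since $K_S^2>0$, the Hodge index theorem gives $c_1(\delta)=0$. So the primitive class $\delta$ is that of a point, up to sign.

The class of a point is $(1-[\cO(1)])^2$ in the first case and $(1-[\cO(f)])(1-[\cO(1)])$ in the second. Hence the coefficient of $e_n'$ in $\delta$ is $\pm1$. Both $\iota^*$ and $\Phi\psi$ annihilate $\delta$, so they agree on $e_n'$ as well, and therefore on all of $\Lambda$.

Finally, undo the mutations on the collection $(\cE_i')$. This gives a full exceptional collection with $[\cE_i]=\pm e_i$. By Lemma \ref{lem:restrict}(2), $\res\cE_i$ is a shift of $G_i$. After shifting $\cE_i$, we have $\res\cE_i\cong G_i$ and $[\cE_i]=e_i$.
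\end{proof}

From now on we use only the properties stated in Proposition \ref{prop:surface}, and identify $\Lambda$ with $K_0(S)$. Since $E$ is irreducible and $E^2>0$, the divisor $-K_S$ is nef and big. Let $\pi:S\to\overline S$ be the anticanonical model \cite[Chapter 8]{Dolgachev}. It contracts the $(-2)$-curves, which are the irreducible curves disjoint from $E$, to rational double points. The curve $E$ is ample on $\overline S$, so
\[
\cW:=\overline S\setminus E
\]
is a normal affine surface.

\subsection{Lifting}\label{subsec:lifting}
By \eqref{eq:positive} and Lemma \ref{lem:restrict}(1), $\Hom^k(\cE_i,\cE_j)=0$ for $i\neq j$ and $k\leq0$. The extension closure $\cA$ of a full exceptional collection with this property is the heart of a bounded t-structure \cite[Lemma 3.14]{Macri}. It has finite length, and its simple objects are the $\cE_i$. In particular, the class of a nonzero object of $\cA$ is a nonzero vector with non-negative coordinates. Define
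\[
\cN=\{F\in D^b(S):\res F=0\},\qquad \cB=\cA\cap\cN.
\]

\begin{proposition}\label{prop:lift}
The category $\cB$ is equivalent to the category of monodromy data. The class of an object is the dimension vector of its datum.
\end{proposition}

\begin{proof}
For an interval $J$, let $\cA_J$ be the extension closure of the $\cE_j$, $j\in J$. Suppose $J$ is divided into intervals $J'<J''$. Then
\[
\Hom^\bullet(\cA_{J''},\cA_{J'})=0,\qquad\Hom(\cA_{J'},\cA_{J''})=0.
\]
So each $K\in\cA_J$ lies in a unique and functorial exact sequence $0\to K''\to K\to K'\to0$, with $K'\in\cA_{J'}$ and $K''\in\cA_{J''}$. A pair of morphisms compatible with the extension classes extends to the middle terms, and does so uniquely. Thus $\cA_J$ is equivalent to the category of triples $(K',K'',\eta)$ with $\eta\in\Hom^1(K',K'')$. By Lemma \ref{lem:restrict}(1), we may replace $\eta$ by
\[
\res\eta\in\Hom^1(\res K',\res K'').
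\]

Filtered bundles have the same description in terms of quotient, subbundle and extension class, because $\Hom(U_i,U_j)=0$ for $i<j$. By induction, $\res[-1]$ is an equivalence from $\cA_{I_\infty}$ to filtered bundles over $I_\infty$, and $\res$ is an equivalence from $\cA_{I_0}$ to filtered bundles over $I_0$. Also, $\res[1]$ identifies $\cA_{I_*}$ with the category of direct sums $T$ of the $\cO_{p_i}$.

Now take $J'=I_\infty$ and $J''=I_0$. We find that $\cA_{I_\infty\cup I_0}$ is equivalent to the category of triples $(V_\infty,V_0,C)$ with arbitrary $C:V_\infty\to V_0$, and that $\res$ sends such a triple to the cone of $C$. Taking $J''=I_*$, an object $K\in\cA$ amounts to such a triple together with $T$ and a morphism $\operatorname{Cone}(C)\to T$. We have $\res K=0$ exactly when this morphism is an isomorphism. In that case $C$ is injective with cokernel $T$, and the pair consisting of $T$ and the morphism is determined by $C$ up to unique isomorphism.
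\end{proof}

\begin{lemma}\label{lem:heart}
The $\cA$-cohomology objects of any $F\in\cN$ lie in $\cN$. Hence $\cB$ is the heart of a bounded t-structure on $\cN$, and has finite length.
\end{lemma}

\begin{proof}
For $K\in\cA$, the cohomology sheaves of $\res K$ lie in degrees $-1,0,1$. The first is torsion-free and the last is torsion. Indeed, this holds for the $G_i$ and is preserved by extensions.

Shift $F$ so that its top cohomology object $K$ is in degree zero. There is a triangle $F'\to F\to K$, with $F'$ an iterated extension of objects of $\cA[j]$, $j\geq1$. Then $\res K\cong\res F'[1]$ has cohomology sheaves only in degrees at most $-1$, and the one in degree $-1$ is torsion. So $\res K=0$. Thus $F'\in\cN$, and we conclude by induction.
\end{proof}

\subsection{Supports and simple objects}\label{subsec:simple}
The objects of $\cN$ are those with support disjoint from $E$. Such a support is complete, so its image in the affine surface $\cW$ is finite. Therefore $\cN$ is the orthogonal direct sum of the categories $\cN_w$, $w\in\cW$, of complexes supported on $\pi^{-1}(w)$. The t-structure splits accordingly, with hearts $\cB_w$.

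As $\omega_S$ is trivial off $E$, Serre duality on $\cN$ reads
\[
\Hom^k(F,F')\cong\Hom^{2-k}(F',F)^\vee.
\]
So for non-isomorphic simple objects $s,t$ of $\cB$, only $\Hom^1(s,t)$ can be nonzero, and $\chi(s,t)\leq0$. On the other hand, $\chi(F,F')=-c_1(F)\cdot c_1(F')$ on $\cN$. Here $c_1(F)$ is a combination of $(-2)$-curves, and the intersection form on these curves is negative definite.

\begin{lemma}\label{lem:simple}
\begin{enumerate}
\item The classes of the simple objects of $\cB_w$ are linearly independent.
\item An object of $\cB$ of class $\delta$ lies in $\cB_w$ for a single point $w$.
\item If $w$ is a smooth point and $p=\pi^{-1}(w)$, then a shift of $\cO_p$ lies in $\cB_w$ and has class $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A linear relation can be written as
\[
\gamma:=\sum_{s\in\Sigma}a_s[s]=\sum_{t\in\Sigma'}b_t[t],
\]
with positive coefficients and disjoint sets $\Sigma,\Sigma'$ of simple objects. Both sets are non-empty, by positivity of the classes. Pairing the two expressions gives $\chi(\gamma,\gamma)\leq0$, so $c_1(\gamma)=0$. For any simple $u\notin\Sigma$, we then have $\sum a_s\chi(u,s)=0$, with all terms non-positive. Hence $u$ is completely orthogonal to every $s\in\Sigma$.

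The simple objects generate $\cN_w$, so $\cN_w$ is an orthogonal sum of two nonzero subcategories. Each of the sheaves $\cO_p$ and $\cO_D$, for points $p$ and irreducible curves $D$ in $\pi^{-1}(w)$, is indecomposable and so lies in one summand. Since $\Hom(\cO_D,\cO_p)\neq0$ for $p\in D$ and $\pi^{-1}(w)$ is connected, all the $\cO_p$ lie in the same summand. An object orthogonal to all of them is zero, which is a contradiction.

(2) Write the object as $\bigoplus K_w$. The classes $c_1(K_w)$ sum to zero and involve disjoint sets of $(-2)$-curves, so they all vanish. Each nonzero $K_w$ therefore has as its class a positive multiple of $\delta$, and there is only one.

(3) The classes of objects of $\cN_w$ form the group $\Z\delta$. By (1), $\cB_w$ has a single simple object $s$, and $[s]=\delta$. Its cohomology sheaves are supported at $p$. If there were more than one, a nonzero map from the highest to the lowest would give a nonzero element of $\Hom^k(s,s)$ with $k<0$. So $s$ is a shift of a sheaf, and this sheaf has length one.
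\end{proof}

\section{An isomorphism}\label{sec:iso}
We now show that sending a monodromy datum to the support of its lift is an isomorphism $\cM\to\cW$. Section \ref{subsec:families} extends the lifting to families. Theorem \ref{thm:main} is proved in Section \ref{subsec:proof}.

\subsection{Families}\label{subsec:families}
By Proposition \ref{prop:lift}, each $K\in\cB$ of class $\delta$ determines a point $\operatorname{mon}(K)\in\cM$. The functor $\res$ is given by a Fourier--Mukai kernel. So for any variety $B$, it extends to a functor $\res_B$ from perfect complexes on $S\times B$ to those on $E\times B$, compatible with taking fibres.

\begin{lemma}\label{lem:families}
\begin{enumerate}
\item There is a perfect complex $\cK$ on $S\times\cR$, with support disjoint from $E\times\cR$, whose fibre at each point of $\cR$ is the lift of the corresponding datum.
\item Let $B$ be a smooth variety. Suppose that each fibre of $\mathcal F\in D^b(S\times B)$ is a shift of an object $K_b\in\cB$ of class $\delta$. Then $b\mapsto\operatorname{mon}(K_b)$ is a morphism $B\to\cM$.
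\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\cR$ is affine, vector bundles $W,W'$ on $\cR$ satisfy
\[
\Hom^\bullet(\cE_i\boxtimes W,\cE_j\boxtimes W')=\Hom^\bullet(\cE_i,\cE_j)\otimes\Hom(W,W'),
\]
and likewise for the $G_i$ on $E\times\cR$. By the five lemma, $\res_\cR$ is bijective on $\Hom^\bullet(\mathcal F',\mathcal F'')$ whenever $\mathcal F'$ and $\mathcal F''$ are iterated extensions of such objects, with indices in intervals $J'<J''$.

The universal map $C$ is injective on fibres, so its cokernel is flat and finite over $\cR$. A local coordinate at $p_i$ acts on the part supported at $p_i$ by an endomorphism that vanishes on every fibre. As $\cR$ is reduced, this endomorphism is zero. So the cokernel is $\bigoplus_{i\in I_*}\cO_{p_i}\boxtimes W_i$, for vector bundles $W_i$.

We can thus lift, in turn, the extension classes of the universal $V_\infty$ and $V_0$, the map $C$, and the isomorphism from its cone to its cokernel, as in Proposition \ref{prop:lift}. The resulting complex $\cK$ has the required fibres, and $\res_\cR\cK=0$.

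(2) The category $D^b(S\times B)$ has a semi-orthogonal decomposition into the subcategories $\cE_i\boxtimes D^b(B)$, compatible with taking fibres. Let $\cE_i\boxtimes W_i$ be the components of $\mathcal F$. At each point, the fibres of the $W_i$ have dimensions $m_i$ and lie in a single common degree. So, after shrinking $B$ and shifting $\mathcal F$, each $W_i$ is a trivial vector bundle of rank $m_i$. Applying $\res_B$ to the components and the maps connecting them gives a family of framed data, and hence a morphism $B\to\cR$. Thus the map to $\cM$ is regular near every point.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}
We prove the isomorphism in the following more general form, which applies to any linear problem of admissible type.

\begin{theorem}\label{thm:general}
For every admissible type, the monodromy manifold $\cM$ is isomorphic to $\cW=\overline S\setminus E$.
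\end{theorem}

\begin{proof}
By Lemma \ref{lem:simple}(2), the lift $K$ of a point of $\cR$ is supported over a single point $w\in\cW$. This defines a $\Gamma$-invariant map $\tau:\cR\to\cW$.

We first show that $\tau$ is a morphism. A function $h\in\C[\cW]$ is regular on $(S\setminus E)\times\cR$, which is a neighbourhood of the support of $\cK$. So it acts on $\cK$, and on the derived push-forward $P$ of $\cK$ to $\cR$. The complex $P$ is perfect and its formation commutes with base change. Hence the trace of $h$ on $P$ is a regular function on $\cR$. Its value at a point with lift $K$ is
\[
\sum_k(-1)^k\operatorname{tr}\big(h\mid H^k(S,K)\big)=\chi(S,K)\,h(w),
\]
because $h-h(w)$ acts nilpotently. Now $\chi(S,K)=\pm1$, with a sign depending only on $\delta$. So $h\circ\tau$ is regular, and $\tau$ induces a morphism $\overline\tau:\cM\to\cW$.

Next, we show that $\overline\tau$ is injective. Let $K\in\cB$ have class $\delta$, and let $0\to K_1\to K\to K_2\to0$ be an exact sequence in $\cB$ with class $\eta$. The extensions with classes $t\eta$, $t\in\C$, form a family over the affine line. Its fibre is $K$ for $t\neq0$ and $K_1\oplus K_2$ for $t=0$. By Lemma \ref{lem:families}(2), $\operatorname{mon}(K)=\operatorname{mon}(K_1\oplus K_2)$. Repeating this, we see that $\operatorname{mon}(K)$ depends only on the Jordan--H\"older factors of $K$. By Lemma \ref{lem:simple}(1), these are determined by $w$ and $\delta$. Since $\cR\to\cM$ is surjective, $\overline\tau$ is injective.

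Finally, let $\cW^\circ$ be the smooth locus of $\cW$, viewed as an open subset of $S$. By Lemma \ref{lem:simple}(3), we may apply Lemma \ref{lem:families}(2) to the structure sheaf of the diagonal in $S\times\cW^\circ$. This gives a morphism $\sigma:\cW^\circ\to\cM$ such that $\overline\tau\sigma$ is the inclusion. As $\cW$ is normal, $\cW\setminus\cW^\circ$ is finite and $\cM$ is affine, $\sigma$ extends to $\cW$, and $\overline\tau\sigma=\mathrm{id}$. By injectivity, $\sigma\overline\tau$ is the identity on points. As $\cM$ is reduced, it is the identity morphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first part follows from Lemma \ref{lem:admissible} and Theorem \ref{thm:general}. For $A_7^{(1)}$, the standard word gives the blow-up of $\PP^2$ at one point. For $A_7^{(1)\prime}$, the bundle $L_3$ has degree zero, so $\varphi_*L_3$ is $\cO(-1)^{\oplus2}$ or $\cO\oplus\cO(-2)$, and $\overline S$ is a quadric.

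For the converse, let $S$ be a smooth del Pezzo surface of the degree and family of a given row, with a smooth anticanonical curve $E\cong\C^*/q^\Z$. If $d\leq7$, then $S$ is a blow-up of each of $\PP^2$, $\PP^1\times\PP^1$ and $\mathbb F_1$, and the centres lie on the image of $E$. So for every $d$, the surface $S$ has a collection $(\cE_i')$ as in the proof of Proposition \ref{prop:surface}, restricting to the standard word of the row. The parity of $b-a$ decides between $\PP^1\times\PP^1$ and $\mathbb F_1$.

Undo the equivalence of words and shift the objects. By Lemma \ref{lem:restrict}(2), we obtain $\Phi$ and a full exceptional collection with $\res\cE_i=G_i$, where the $U_i$ are stable bundles and points with the numerical classes of the row. The Hodge index argument again shows that $\delta$ is the class of a point up to sign. So the Fuchs relation holds.

Suppose that $U_i\cong U_j$ for some $i<j$ in one interval. By Lemma \ref{lem:restrict}(1), the isomorphism lifts to a morphism $\cE_i\to\cE_j$, whose cone $F$ has support disjoint from $E$ and satisfies $\chi(F,F)=2$. But $E$ is ample, so $F$ has finite support and $\chi(F,F)=0$. This contradiction shows that the $U_i$ form a type.

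Now choose parameters of the row representing the line bundles and points among the $U_i$. In the last row, the rank two bundle is fixed by the Fuchs relation. The relation required between the parameters holds modulo $q^\Z$, by the Fuchs relation, and is made exact by multiplying one of them by a power of $q$. These parameters are non-resonant. The surface $S$ has all the properties in Proposition \ref{prop:surface}, so $\cM\cong S\setminus E$.
\end{proof}

\begin{remark}
A $(-2)$-curve $D\subset S$ gives a class $\alpha=[\cO_D]$ with $\chi(\alpha,\alpha)=2$ and $\psi(\alpha)=0$. This is a monomial relation among the parameters, modulo $q^\Z$, that is independent of the Fuchs relation. So $\overline S$ is smooth for generic parameters.
\end{remark}

\begin{example}
For Park's system, $V_\infty$ and $V_0$ are each a sum of three line bundles. Thus $C=(c_{ij}\vartheta_{ij})$, with $c_{ij}\in\C$ and fixed theta functions $\vartheta_{ij}$ of degree one. Use $\Gamma$ to normalise $\det C$ to a fixed section $\vartheta$. The invariants of the remaining group are generated by the six products $z_\varsigma=\prod_ic_{i\varsigma(i)}$, $\varsigma\in\mathfrak S_3$. Therefore $\cM\subset\C^6$ is given by
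\[
\prod_{\varsigma\text{ even}}z_\varsigma=\prod_{\varsigma\text{ odd}}z_\varsigma,\qquad
\sum_\varsigma\operatorname{sgn}(\varsigma)\,z_\varsigma\prod_i\vartheta_{i\varsigma(i)}=\vartheta.
\]
The second identity holds in a three-dimensional space of theta functions, and so consists of three affine linear equations. This is the cubic counterpart of \eqref{eq:Zsegre}.
\end{example}

\section{Segre surfaces in Sakai's diagram}\label{sec:segre}
In this section, we prove Theorems \ref{thm:segre} and \ref{thm:D8}. Both proofs use the following well-known fact.

\begin{lemma}\label{lem:anti}
Let $D$ be an effective anticanonical divisor on a smooth projective rational surface. If $D'\leq D$ is a reduced connected curve of positive arithmetic genus, then $D'=D$.
\end{lemma}

\begin{proof}
By Riemann--Roch, $h^0(K+D')\geq p_a(D')>0$. As $K+D'$ is linearly equivalent to $-(D-D')$, we must have $D=D'$.
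\end{proof}

\subsection{Which monodromy manifolds are Segre surfaces}
\begin{proof}[Proof of Theorem \ref{thm:segre}]
For the differential equations, including $\Peight$, Segre models are constructed in \cite[\S5.2]{JMR}. For $q\Psix$, see \cite{JR6} or Theorem \ref{thm:main} with $d=4$. To exclude the other types, we compare the Hodge--Deligne polynomials of the minimal resolutions.

The minimal resolution of an affine Segre surface is the complement of an effective anticanonical divisor $D$ in a rational surface of Picard rank $6$. Let $D$ have $k\geq1$ components, with geometric genera summing to $g$. The polynomial is then
\begin{equation}\label{eq:HD}
(uv)^2+(6-k)\,uv+g\,(u+v)+\text{constant}.
\end{equation}
By Lemma \ref{lem:anti}, $g>0$ forces $k=1$.

For a $q$-difference type, Theorem \ref{thm:main} gives the polynomial $(uv)^2+(9-d)\,uv+u+v$. This has the form \eqref{eq:HD} only if $k=1$ and $d=4$.

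For the additive types $A_2^{(1)*}$, $A_1^{(1)*}$ and $A_0^{(1)**}$, the monodromy manifolds are the two-dimensional character varieties of the three-punctured sphere in ranks $3$, $4$ and $6$ \cite{Boalch}. By \cite{EOR}, for generic local exponents these are del Pezzo surfaces of degrees $d=3,2,1$ with a nodal rational curve removed. The coefficient of $uv$ is then $9-d\geq6$, whereas it is at most $5$ in \eqref{eq:HD}.
\end{proof}

\subsection{The cubic surface of $\Peight$}
The monodromy manifold of $\Peight$ is the smooth surface
\[
\cX:\quad x_1x_2x_3+x_1^2+x_2^2-x_2=0,
\]
see \cite{vdPS} and \cite[\S4.1]{JMR}. It is the disjoint union of the torus $\{x_1x_2\neq0\}$ and the two lines $\ell_j=\{x_1=0,\ x_2=j\}$, $j=0,1$. Moreover, $\operatorname{div}x_1=\ell_0+\ell_1$ and $\operatorname{div}x_2=2\ell_0$. Writing $e$ for the Euler characteristic, we obtain
\begin{equation}\label{eq:D8inv}
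\C[\cX]^*=\C^*,\qquad\Pic\cX=\Z/2\Z,\qquad e(\cX)=2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:D8}]
Suppose that the variety $\cZ$ defined by \eqref{eq:Zsegre} is isomorphic to $\cX$. By scaling, we may take $\lambda_1=\lambda_2=1$, so that the three pairs $(z_{2j-1},z_{2j})$ play symmetric roles. As $\cZ$ is a surface, the vectors $\epsilon$ and $\rho$ are linearly independent. Put $b_j=\epsilon_{2j-1}\epsilon_{2j}$. There are three cases.

\emph{Case 1: both $\epsilon_i$ of one pair vanish}, say $\epsilon_1=\epsilon_2=0$. If $\rho_1\neq0$, then near $(\rho_1^{-1},0,\dots,0)$ we can solve for $z_1$ and $z_2$. This identifies $\cZ$ locally with a hyperplane section of $z_3z_4=z_5z_6$ through the origin. That section is a quadric cone of rank $2$ or $3$, so $\cZ$ is singular. Hence $\rho_1=0$, and similarly $\rho_2=0$.

The three equations not involving $z_1,z_2$ now define an irreducible plane curve of degree at most two, onto which $\cZ$ projects. By \eqref{eq:D8inv}, this curve has no non-constant units, so it is an affine line. Thus $\cZ=\{z_1z_2=P(t)\}$, where $P$ is non-constant and, by smoothness, has simple roots. The group $\Pic\cZ$ is generated by the components of $\{z_1=0\}$, with the single relation that their sum vanishes. It is free, contradicting \eqref{eq:D8inv}.

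\emph{Case 2: exactly one $\epsilon_i$ of each pair vanishes}, say $\epsilon_2=\epsilon_4=\epsilon_6=0$. If $(\rho_2,\rho_4,\rho_6)\neq0$, then $\cZ$ contains, and hence equals, an affine plane in $\{z_1=z_3=z_5=0\}$. Otherwise $(z_1,z_3,z_5)$ runs over an affine line, on which no two coordinates vanish together, and $\cZ$ is a line bundle over it. In both cases $\cZ\cong\C^2$, contradicting \eqref{eq:D8inv}.

\emph{Case 3: some $b_j\neq0$, and no pair has both $\epsilon_i$ zero.} Let $\overline\cZ$ be the base locus of the pencil
\[
t_1z_1z_2+t_2z_3z_4+t_3z_5z_6,\qquad t_1+t_2+t_3=0,
\]
on the hyperplane $\{\sum\epsilon_iz_i=0\}\cong\PP^4$. Then $\cZ=\overline\cZ\setminus\{\sum\rho_iz_i=0\}$. Up to a constant, the discriminant of the pencil is
\[
t_1t_2t_3\,(b_1t_2t_3+b_2t_1t_3+b_3t_1t_2).
\]
It is not identically zero and has at least three distinct roots.

Every member of the pencil has corank at most one. If $t_1t_2t_3\neq0$, this is because the form is non-degenerate on $\C^6$. If $t_j=0$, it is because the hyperplane does not contain the kernel of the form. So the Segre symbol is $[11111]$, $[2111]$, $[221]$ or $[311]$. Accordingly, $\overline\cZ$ is a quartic del Pezzo surface which is smooth or has singularities $A_1$, $2A_1$ or $A_2$ \cite[Table 8.6]{Dolgachev}. Its minimal resolution $S$ has at most two $(-2)$-curves.

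As $\cZ$ is smooth, it is the complement in $S$ of a connected anticanonical divisor $D$. By \eqref{eq:D8inv}, the components of $D$ form a basis of a sublattice of index two in the unimodular lattice $\Pic S$. So there are six of them, and their intersection matrix has determinant $\pm4$.

Since $D$ has anticanonical degree four, at most four components have positive degree. So two components are $(-2)$-curves and the other four are $(-1)$-curves. The support of $D$ has Euler characteristic $8-2=6$, hence first Betti number $1$. It therefore contains a cycle of curves, which equals $D$ by Lemma \ref{lem:anti}. By adjunction, each component meets the rest of $D$ with total multiplicity two. Thus $D$ is a hexagon with transversal intersections, and its self-intersection numbers are one of
\[
-(2,2,1,1,1,1),\qquad-(2,1,2,1,1,1),\qquad-(2,1,1,2,1,1).
\]
Contracting a $(-1)$-curve changes only the sign of the determinant. The first two hexagons contract to triangles with self-intersections $(2,-1,0)$ and $(1,0,0)$, both of determinant $1$. The third contracts to the cycle $(-1,0,-1,0)$, of determinant $0$. The value $\pm4$ does not occur, and the theorem follows.
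\end{proof}

\section{Conclusion}
We have shown that the Segre surface of $q\Psix$ is the degree four member of a uniform family. The linear problems of Table \ref{tb:systems} realise all ten families of del Pezzo surfaces, with the curve $\C^*/q^\Z$ at infinity. Outside the elliptic case, the list of equations with Segre monodromy manifolds in \cite{JMR} is therefore complete, and $\Peight$ is a true exception to the form \eqref{eq:Zsegre}.

Some questions remain open here. We have not treated the elliptic equation, for which a Riemann--Hilbert correspondence is given in \cite[\S13.3]{Rains}. Nor have we treated resonant parameters, or linear problems not of the form \eqref{eq:system}, such as the $E_8^{(1)}$ Lax pair of \cite{Yamada}. It would be interesting to know whether every type with $\chi(\delta,\delta)=0$ and an irreducible datum gives one of the surfaces in Theorem \ref{thm:general}. Finally, we expect the Riemann--Hilbert map to be a biholomorphism from Sakai's initial value space onto $S\setminus E$ in every row, but we have not proved this.

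\end{document}
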